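\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}

\title[Factorial residues by counting roots]
{Factorial Residues Modulo a Prime:\\A Proof by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(A_p\) be the set of residues of \(1!,\ldots,(p-1)!\) modulo a prime
\(p\).  We give a short, self-contained proof that
\[
  |A_p|\geq\tfrac15\,p^{6/11},
\]
which contains Hu's bound \(|A_p|\gg p^{8/15}\).  As in Hu's work, two equal
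factorials give a point on a line.  We then use no incidence theorem and no
form of B\'ezout's theorem.  Instead, one interpolating polynomial is
differentiated and restricted to a single line, and the proof ends by
counting the roots of a Wronskian in one variable.
\end{abstract}

\maketitle

\section{Introduction}

We study the size of the set
\[
  A_p=\{n!\bmod p:1\leq n<p\}\subseteq\F_p^\times,
\]
where \(p\) is prime.  A question of Erd\H{o}s and Graham
\cite[p.~96]{ErdosGraham}, recorded as Problem~\#478 in \cite{Bloom}, is
whether \(|A_p|/p\) tends to \(1-e^{-1}\).

Every nonzero residue is a quotient of two factorials, so
\(|A_p|^2\geq p-1\).  Klurman and Munsch \cite{KlurmanMunsch}, and then
Grebennikov, Sagdeev, Semchankau and Vasilevskii \cite{GSSV}, improved the
constant in this bound.  The first gain in the exponent is due to Hu
\cite{Hu}, who proved
\begin{equation}\label{eq:hu}
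  |A_p|\gg p^{8/15}
\end{equation}
and later extended the method to other sequences \cite{Hu2}.  Hu reduces
\eqref{eq:hu} to the point-line incidence theorem of Stevens and de Zeeuw
\cite{SdZ}.  That theorem rests on Rudnev's point-plane bound \cite{Rudnev},
and through it on the theory of ruled surfaces as used by Guth and Katz
\cite{GuthKatz}.

We prove the following stronger bound from first principles.

\begin{theorem}\label{thm:main}
Every prime \(p\) satisfies
\[
  |A_p|\geq\tfrac15\,p^{6/11}.
\]
In particular, \eqref{eq:hu} holds with an absolute implied constant.
\end{theorem}

The point of this note is the proof rather than the exponent.  Lewko
\cite{Lewko} and, independently, Miao and Xie \cite{MiaoXie} have recently
established a Szemer\'edi--Trotter theorem over arbitrary fields, and
inserting it into Hu's argument also gives \(6/11\).  Both of their proofs
attach to each line its slope as a third coordinate, construct an auxiliary
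polynomial, and finish with a version of B\'ezout's theorem; see Yu
\cite{Yu} for a comparison.

Our argument keeps the auxiliary polynomial but dispenses with B\'ezout's
theorem, and so with the analysis of common factors that it requires.  We
take a polynomial \(\Phi(x,y,s)\) of least degree in \(y\) that vanishes on
the lifted lines.  There is then a line on which \(\partial\Phi/\partial y\)
does not vanish.  On that line, each point lying on many other lines gives a
root of high multiplicity of one fixed Wronskian, and there are too many such
roots.  Apart from Cauchy--Schwarz, we need only two facts: a homogeneous
linear system with more unknowns than equations has a nonzero solution, and a
nonzero polynomial in one variable has no more roots than its degree.

The ingredients have the following sources.  The passage from factorials to
lines in Section~\ref{sec:lines} is Hu's, rewritten in terms of indices.  The
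slope coordinate, its separate degree bound, and the expansion leading to
\eqref{eq:contact} come from \cite{Lewko,MiaoXie}.  Discarding poor lines and
differentiating a minimal polynomial is the method used for the joints
problem in \cite{KSS,Quilodran}.  Lemma~\ref{lem:wronskian} is the classical
Wronskian count familiar from the Mason--Stothers theorem.  The closest
precedent we know for combining a minimal polynomial with a Wronskian along a
line is the work of Pham, Shen, Tran and Xue \cite[Section~4]{PSTX} on lines
in three-space.  A two-page proof of the general Szemer\'edi--Trotter theorem
has also been posted \cite{TwoPage}.  We were unable to consult its text, so
we cannot compare it with Section~\ref{sec:rich}, and we claim no priority
over it.

Throughout, derivatives are formal, subscripts on \(\Phi\) denote partial
derivatives, and a \emph{line} is a nonvertical line in \(\F_p^2\).

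\section{A Wronskian bound for rich points}\label{sec:rich}

In this section \(k\) is a positive integer with \(2k^2\leq p\).

\begin{lemma}\label{lem:wronskian}
Let \(g,h\in\F_p[x]\) have degree less than \(2k^2\), with \(h\neq0\).  Then
fewer than \(4k\) elements \(u\in\F_p\) satisfy
\begin{equation}\label{eq:divides}
  (x-u)^{k+1}\mid g-uh.
\end{equation}
\end{lemma}

\begin{proof}
Put \(W=g'h-gh'\).  This polynomial does not change when a constant multiple
of \(h\) is subtracted from \(g\).  Hence \eqref{eq:divides} implies
\((x-u)^k\mid W\).  Since \(\deg W<4k^2\), the lemma follows if \(W\neq0\).

Suppose that \(W=0\).  Choose \(\lambda\in\F_p\) so that \(f=g-\lambda h\) has
no term of degree \(\deg h\).  If \(f\neq0\), then \(0<|\deg f-\deg h|<p\),
so the leading terms in \(W=f'h-fh'\) do not cancel, which is impossible.
Thus \(g=\lambda h\).  For \(u\neq\lambda\), condition \eqref{eq:divides} now
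says that \((x-u)^{k+1}\mid h\), and fewer than \(2k\) values of \(u\) have
this property.  So there are at most \(2k\) values in all.
\end{proof}

Given a set \(\cL\) of lines, call a point \emph{rich} if it lies on at least
\(2k\) lines of \(\cL\).

\begin{proposition}\label{prop:poor}
If \(1\leq|\cL|\leq k^3/2\), then some line of \(\cL\) contains fewer than
\(4k\) rich points.
\end{proposition}

\begin{proof}
We may assume that a rich point exists.  For \(\Phi\in\F_p[x,y,s]\) and a
line \(\ell:y=\sigma x+\tau\), write
\[
  \Phi|_\ell=\Phi(x,\sigma x+\tau,\sigma)\in\F_p[x].
\]
The polynomials with
\[
  \deg_x\Phi<k^2,\qquad \deg_y\Phi<k^2,\qquad \deg_s\Phi<k
\]
form a space of dimension \(k^5\).  For them \(\deg\Phi|_\ell\leq2k^2-2\), so
the requirement \(\Phi|_\ell=0\) amounts to fewer than \(2k^2\) linear
conditions.  As \(2k^2|\cL|\leq k^5\), some nonzero \(\Phi\) in this space
satisfies \(\Phi|_\ell=0\) for all \(\ell\in\cL\).  Fix one with
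\(\deg_y\Phi\) least.

The polynomial \(\Phi\) involves \(y\).  Otherwise \(\Phi(x,\sigma)\) would
be the zero polynomial for the \(2k\) distinct slopes \(\sigma\) at a rich
point, and \(\deg_s\Phi<k\) would force \(\Phi=0\).  Since \(\deg_y\Phi<p\),
it follows that \(\Phi_y\neq0\).  By minimality there is a line
\(\ell\in\cL\) with \(\Phi_y|_\ell\neq0\).  For this line, put
\[
  h=\Phi_y|_\ell,\qquad g=\Phi_s|_\ell+xh.
\]
Both polynomials have degree less than \(2k^2\).

Let \((u,v)\) be a rich point of \(\ell\), and expand
\[
  \Phi(u+t,\,v+st,\,s)=\sum_{j\geq0}c_j(s)\,t^j.
\]
Each factor \(s\) coming from the second argument carries a factor \(t\), so
\(\deg c_j<k+j\).  Every \(c_j\) vanishes at the slope of each line of
\(\cL\) through \((u,v)\), and so has at least \(2k\) roots.  Hence \(c_j=0\)
for \(j\leq k\); that is,
\begin{equation}\label{eq:contact}
  t^{k+1}\mid\Phi(u+t,\,v+st,\,s)\qquad\text{in }\F_p[s,t].
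\end{equation}
Differentiate \eqref{eq:contact} with respect to \(s\), then set \(s\) equal
to the slope of \(\ell\) and \(t=x-u\).  This gives
\[
  (x-u)^{k+1}\mid\Phi_s|_\ell+(x-u)\,\Phi_y|_\ell=g-uh.
\]
Distinct points of \(\ell\) have distinct first coordinates \(u\), so
Lemma~\ref{lem:wronskian} shows that \(\ell\) has fewer than \(4k\) rich
points.
\end{proof}

\section{Equal factorials and affine lines}\label{sec:lines}

Let \(p\) be odd, and put \(A=A_p\) and \(m=|A|\).  For distinct
\(a,b\in A\), let \(\ell_{a,b}\) be the line
\begin{equation}\label{eq:line}
  \frac{y-b}{b^2}=\frac{x-a}{a^2}.
\end{equation}
Define a bipartite graph \(G\) with at most \(2m^2\) vertices as follows.  On
one side are the \emph{parameters} \((a,b)\in A^2\) with \(a\neq b\), and on
the other are the \emph{points} \((u,v)\in A^2\).  Join \((a,b)\) to
\((u,v)\) when \((u,v)\in\ell_{a,b}\).

\begin{lemma}\label{lem:edges}
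The graph \(G\) has at least \((p-2)(p-2-m)/m\) edges.
\end{lemma}

\begin{proof}
For \(0\leq i\leq p-3\), the residues \(i!\), \((i+1)!\) and \((i+2)!\) lie
in \(A\) and satisfy
\[
  \frac{(i+2)!-(i+1)!}{((i+1)!)^2}=\frac1{i!}.
\]
By Cauchy--Schwarz, at least \((p-2)^2/m-(p-2)\) ordered pairs \(i\neq j\) in
this range have \(i!=j!\) in \(\F_p\).  For such a pair, set
\[
  (a,b)=\bigl((i+1)!,(j+1)!\bigr),\qquad
  (u,v)=\bigl((i+2)!,(j+2)!\bigr).
\]
Then \(b/a=(j+1)/(i+1)\neq1\), and the identity above gives
\((u,v)\in\ell_{a,b}\).  This edge determines \((i,j)\), because
\(u/a=i+2\) and \(v/b=j+2\).
\end{proof}

\begin{lemma}\label{lem:two}
At most two parameters give the same line.
\end{lemma}

\begin{proof}
With \(r=b/a\notin\{0,1\}\), equation \eqref{eq:line} reads
\(y=r^2x+ar(1-r)\).  The slope leaves at most two choices for \(r\).  The
intercept then determines \(a\), and \(b=ar\).
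\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(m=|A_p|<\frac15p^{6/11}\).  Then \(p>19\) and
\(2\leq m<p/5\).  Choose an integer \(k\) with
\[
  2^{1/3}m^{2/3}\leq k\leq2m^{2/3};
\]
this interval has length greater than one.  Then \(m^2\leq k^3/2\) and
\(2k^2\leq8m^{4/3}<p\).  By Lemma~\ref{lem:edges}, the number of edges of
\(G\) is at least
\[
  \frac{p^2}{4m}>\frac{(5m)^{11/3}}{4m}>16m^{8/3}\geq8km^2.
\]

Delete vertices of degree less than \(4k\), one at a time, for as long as
possible.  This removes at most \(4k\cdot2m^2\) edges, so it leaves a
nonempty subgraph of minimum degree at least \(4k\).  Let \(\cL\) be the set
of lines given by the remaining parameters.  Then
\(1\leq|\cL|\leq m^2\leq k^3/2\).  By Lemma~\ref{lem:two}, each remaining
point lies on at least \(2k\) lines of \(\cL\), and so is rich.  Therefore
every line of \(\cL\) contains at least \(4k\) rich points, contrary to
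Proposition~\ref{prop:poor}.
\end{proof}

\begin{remark}
The exponent arises from comparing the roughly \(p^2/m\) edges of \(G\) with
the threshold \(km^2\asymp m^{8/3}\).  The restriction \(2k^2\leq p\) is used
twice: to see that \(\Phi_y\neq0\), and to see that a vanishing Wronskian
makes \(g\) a multiple of \(h\).  Some such restriction is necessary, since
Proposition~\ref{prop:poor} would otherwise fail for the set of all lines in
\(\F_p^2\) when \(p\) is large.
\end{remark}

\section*{Statement on the use of AI}

The argument and the text of this note were produced by an AI language model.
The ideas taken from earlier work are identified in the introduction.

\begin{thebibliography}{99}

\bibitem{Bloom}
T.~F. Bloom, \emph{Erd\H{o}s Problem \#478},
\url{https://www.erdosproblems.com/478}.

\bibitem{ErdosGraham}
P.~Erd\H{o}s and R.~L. Graham, \emph{Old and New Problems and Results in
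Combinatorial Number Theory}, Monogr. Enseign. Math. \textbf{28}, Geneva,
1980.

\bibitem{GSSV}
A.~Grebennikov, A.~Sagdeev, A.~Semchankau and A.~Vasilevskii, \emph{On the
sequence \(n!\bmod p\)}, Rev. Mat. Iberoam. \textbf{40} (2024), 637--648.

\bibitem{GuthKatz}
L.~Guth and N.~H. Katz, \emph{On the Erd\H{o}s distinct distances problem in
the plane}, Ann. of Math. \textbf{181} (2015), 155--190.

\bibitem{Hu}
X.~Hu, \emph{Factorial residues modulo a prime: beyond the square-root
bound}, arXiv:2608.01781 (2026).

\bibitem{Hu2}
X.~Hu, \emph{Lower bounds for some value sets over finite fields: incidence
geometry and Bourgain's group expansion theorem}, arXiv:2609.05652 (2026).

\bibitem{KSS}
H.~Kaplan, M.~Sharir and E.~Shustin, \emph{On lines and joints}, Discrete
Comput. Geom. \textbf{44} (2010), 838--843.

\bibitem{KlurmanMunsch}
O.~Klurman and M.~Munsch, \emph{Distribution of factorials modulo \(p\)},
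J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 169--177.

\bibitem{Lewko}
M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
arXiv:2609.27023 (2026).

\bibitem{MiaoXie}
C.~Miao and R.~Xie, \emph{The Szemer\'edi--Trotter estimate in finite field
with its applications}, arXiv:2609.35190 (2026).

\bibitem{PSTX}
T.~Pham, C.-Y. Shen, D.~T. Tran and B.~Xue, \emph{Distance conjectures via
incidence theorems}, arXiv:2610.01795 (2026).

\bibitem{Quilodran}
R.~Quilodr\'an, \emph{The joints problem in \(\mathbb{R}^n\)}, SIAM J.
Discrete Math. \textbf{23} (2010), 2211--2213.

\bibitem{Rudnev}
M.~Rudnev, \emph{On the number of incidences between points and planes in
three dimensions}, Combinatorica \textbf{38} (2018), 219--254.

\bibitem{SdZ}
S.~Stevens and F.~de Zeeuw, \emph{An improved point-line incidence bound over
arbitrary fields}, Bull. Lond. Math. Soc. \textbf{49} (2017), 842--858.

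\bibitem{Yu}
H.-H.~H. Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem},
arXiv:2610.10649 (2026).

\bibitem{TwoPage}
\emph{A two-page proof of the Szemer\'edi--Trotter theorem in
\(\mathbb{F}^2\)}, arXiv:2612.38644 (2026).

\end{thebibliography}

\end{document}
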